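# A hand proof of Broué's conjecture for the 3-block of defect two of Co₁

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=\mathrm{Co}_1$. Let $A$ be its unique 3-block of defect 2, with defect group $P\cong C_3\times C_3$, and let $B$ be the Brauer correspondent of $A$ in $N_G(P)$. Let $A'$ be the principal 3-block of $S_6$.

**Theorem.** *Over every complete discrete valuation ring of characteristic 0 and residue characteristic 3:*

1. *$A$ and $A'$ are Puig equivalent, that is, Morita equivalent through a trivial source bimodule with vertex $\Delta P$;*
2. *$A$ and $B$ are splendidly derived equivalent.*

**Previous work.** For splitting coefficient rings this is due to Koshitani, Müller and Noeske [KMN], whose proof is the only one I know. It has three steps:

- They find the decomposition matrix of $A$, up to one parameter, by computer from the modular character tables of $\mathrm{Co}_2$, $3.\mathrm{Suz}.2$ and $M_{24}$.
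- They build a stable equivalence with $A'$, using computations in $G$ on 98280 points.
- They follow the simple modules through it, using five machine-computed induced characters and MeatAxe calculations of thirteen modules for $S_6$.

**What is new.** The proof below uses no modular character table of a sporadic group and no machine calculation. Its data are standard facts from the Atlas and one published permutation character. The decomposition matrix of $A$ comes out as a corollary.

The main tool is self-duality. A count of endomorphisms shows that three of the five simple $A'$-modules have simple images (§5). A general lemma on dual numbers then handles the other two, with no further information about $G$ (§6). The argument also works over $\mathbb Z_3$.

Section 3 follows the outline of [KMN], and §5 uses a form of their "stripping-off" method. No result of [KMN] is used.

## 2. Quoted facts

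Until §7, $\mathcal O$ is a splitting ring with algebraically closed residue field $k$. Modules are finitely generated left modules, over $k$ unless called lattices. A block and its reduction have the same name.

### Data

Facts (A1)–(A3) come from [At]; for the Leech lattice see also [CS, Ch. 10].

**(A1)** The characters of $A$ are the following five,

| | degree | 3A | 3B |
|---|---:|---:|---:|
| $\chi_{29}$ | 2816856 | 18954 | 729 |
| $\chi_{38}$ | 16347825 | −18954 | 1458 |
| $\chi_{51}$ | 44013375 | 189540 | 729 |
| $\chi_{55}$ | 57544344 | 208494 | −729 |
| $\chi_{62}$ | 91547820 | 18954 | 729 |

and $\chi_{80},\chi_{85},\chi_{89},\chi_{91}$, of degrees 251756505, 292953024, 326956500, 387317700. The degrees are distinct, so the characters are real. Hence **all simple $A$-modules are self-dual**.

**(A2)** $G$ has a maximal subgroup $H=P.U_4(3).D_8$ with $P=3^2$. A 3A-element has centraliser $3.\mathrm{Suz}$, and a 3B-element has centraliser of order $|H|/4$. In $\mathrm{Suz}$, normalisers of subgroups of order 3 have order at most $|H|/12$. The unique 3-block of $\mathrm{Suz}$ of defect 1 has three characters, all real.

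**(A3)** The group $2.G$ acts on the Leech lattice $\Lambda$ and contains the monomial group $2^{12}{:}M_{24}$. The elements of order 3 in $M_{23}$ form one class, have cycle type $1^63^6$ and lie in 3B. Their centralisers in $M_{24}$ and $M_{23}$ induce $A_6$ and $A_5$ on the six fixed points. The stabiliser of $(5,1^{23})\in\Lambda$ is $\mathrm{Co}_3$. It misses 3A, and meets 3B in one class, with centraliser order 29160. The indices of $2^{11}{:}M_{23}$ and $\mathrm{Co}_3$ in $G$ are 199017000 and 8386560.

**(A4)** [BL] The permutation character of $G$ on the cosets of $2^{1+8}_+.O_8^+(2)$ has constituents of degrees
$$1,\ 299,\ 17250,\ 27300,\ 80730,\ 313950,\ 644644,\ 2816856,\ 5494125,\ 12432420,\ 24794000,$$
each once. So its $A$-part is $\chi_{29}$.

### General results

**(S1)** [Br] Trivial source modules lift uniquely to trivial source lattices. The dimension of a Hom space between them is the scalar product of their characters. For a 3-element $u$, the Brauer quotient $T(\langle u\rangle)$ has Brauer character $y\mapsto\chi_T(uy)$. The Green correspondence $T\mapsto T(V)$ is a bijection from indecomposable trivial source modules with vertex $V$ to indecomposable projective modules of $N(V)/V$.

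**(S2)** [L1, Thm 2.1] A bimodule inducing a stable equivalence of Morita type between blocks of positive defect has a unique non-projective indecomposable summand. This summand induces such an equivalence and sends simple modules to indecomposable modules. If these are all simple, it induces a Morita equivalence.

**(S3)** [L2, Thm 3.1], [KL] Let $a$ be a block of a finite group $X$ with abelian defect group $V\neq1$. Suppose that its Brauer correspondent $a_1$ covers only one block $e$ of $C_X(V)$. Write $M(a)$ for the unique indecomposable summand with vertex $\Delta V$ of the $(a,a_1)$-bimodule $a1_{a_1}$; the other summands have smaller vertices. For $1\ne Q\le V$, let $a_Q$ be the block of $kC_X(Q)$ induced from $e$.

If every $M(a_Q)$ induces a Morita equivalence, then $M(a)$ induces a stable equivalence of Morita type. It and its dual then send simple modules to their Green correspondents. The condition at $Q$ is automatic if $C_X(Q)\le N_X(V)$.

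**(S4)** (Puig; see [T, §45]) In the notation of (S3), suppose that the simple $e$-module $S$ extends to $N_X(V)$. Then $a_1$ is Puig equivalent to $\mathcal O[V\rtimes (N_X(V)/C_X(V))]$, by an equivalence that divides dimensions by $\dim S$.

**(S5)** [CR, Thm 7.6] Over $\mathbb Z_p$, a block of a symmetric group with abelian defect group is splendidly derived equivalent to its Brauer correspondent. The case of $S_6$ goes back to Okuyama.

We also use the elementary representation theory of $S_5$ and $S_6$ [J].

## 3. A self-dual stable equivalence

**Lemma 1.** *$P$ is a defect group of $A$, and $C_G(P)=P.U_4(3)$. The $H$-orbits on $P\setminus1$ have length 4, with representatives $t\in 3A$ and $u\in 3B$. Moreover $C_G(u)\le H$.*

*Proof.* We have $H=N_G(P)$, and $P.U_4(3)$ centralises $P$. The only character of $U_4(3)$ of defect zero is the Steinberg character, of degree 729. So $P.U_4(3)$ has exactly one block with defect group $P$. A block of $H$ covering it has the same defect group. By Brauer's first main theorem, $P$ is a defect group of $A$.

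Since $\chi_{29}$ is non-zero on 3A and 3B, the group $P$ contains elements $t\in3A$ and $u\in3B$. By (A2), their centralisers in $H$ have index at least 4; for $t$, note that $C_H(t)/\langle t\rangle$ normalises $P/\langle t\rangle$. So both indices equal 4, and $C_G(u)\le H$.

Finally, $D_8$ acts faithfully on $P$. Its proper quotients are elementary abelian, and would have an orbit of length at most 2 on $P\setminus 1$. ∎

Put $R=\langle u\rangle$. Identify $P\rtimes D_8$ with the Sylow normaliser $H'=S_3\wr C_2$ in $S_6$, so that $u$ is a 3-cycle.

The group $H$ acts on the building of $U_4(3)$. The first homology $\mathrm{St}$ of the building therefore extends the Steinberg module to $H$. So the simple $B$-modules are the $\mathrm{St}\otimes\lambda$ with $\lambda\in\mathrm{Irr}(D_8)$. They are self-dual, defined over $\mathbb F_3$, and projective for $H/P$.

**Lemma 2.** *$M(A)$ and $M(A')$ induce stable equivalences of Morita type.*

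*Proof.* Apply (S3). In $S_6$, all the centralisers in question lie in $H'$. In $G$, only $Q=\langle t\rangle$ needs attention.

The block $A_Q$ dominates the block $a$ of defect 1 of $\mathrm{Suz}$, whose simple modules are self-dual by (A2). Its Brauer correspondent $a_1$ has two simple modules, the two extensions of the Steinberg module to $C_H(Q)$. Both are self-dual. Thus $a_1$ is Morita equivalent to $kS_3$. Its other non-projective indecomposable modules have different top and socle, so they are not self-dual. Green correspondence commutes with duality, so it sends simple $a$-modules to simple modules. By (S2) and (S3), $M(a)$ induces a Morita equivalence.

We lift this equivalence as in [KK]. The bimodule $M_Q=M(A_Q)$ is an indecomposable non-projective module for $X=(C_G(Q)\times C_H(Q))/\Delta Q$. It is free over the central subgroup $Z=(Q\times Q)/\Delta Q$. Let $\hat Z$ be the sum of the elements of $Z$. The module of $Z$-coinvariants of $M_Q$ is isomorphic to $\hat ZM_Q$, and is a non-zero summand of
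$$a1_{a_1}=M(a)\oplus(\text{projective}).$$
It has no projective summand, because $\hat Z\operatorname{soc}k[X/Z]\subseteq\operatorname{soc}kX$ kills $M_Q$. So it is $M(a)$.

Since $Q$ acts trivially on simple modules, $M_Q$ and its dual induce inverse bijections on simple modules. The unit and counit of these exact adjoint functors are then isomorphisms on simple modules, and hence on all modules. ∎

Let $T_0$ be the trivial source module with character $\chi_{29}$ given by (A4).

**Proposition 3.** *There is an indecomposable trivial source $(A,A')$-bimodule $M$ with vertex $\Delta P$ which induces a stable equivalence of Morita type and sends $k$ to $T_0$. As a lattice for $G\times S_6$, it is self-dual and defined over $\mathbb Z_3$.*

*Proof.* The dimension of $T_0$ has 3-part $3^7=|G:P|_3$, so $T_0$ has vertex $P$. Hence $T_0(P)=\mathrm{St}\otimes\lambda$ for some $\lambda$. Since $\dim T_0(P)\le\chi_{29}(u)=729$, the character $\lambda$ is linear.

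By (S4), some $(B,\mathcal OH')$-bimodule $N$ induces a Puig equivalence. After twisting by a linear character of $H'$, we may assume that it sends $k$ to $T_0(P)$. Let $M$ be the non-projective indecomposable summand of
$$M(A)\otimes_BN\otimes_{\mathcal OH'}M(A')^*.$$
This product sends $k$ to $T_0$, and is a summand of $\mathrm{Ind}_{H\times H'}^{G\times S_6}N$. So $M$ sends $k$ to $T_0$, has trivial source and is $\Delta P$-projective. Its vertex is $\Delta P$ because $T_0$ has vertex $P$.

The Brauer quotient $M(\Delta P)$ is the projective cover of a simple module inflated from
$$N_{G\times S_6}(\Delta P)/(P\times P)\cong H/P.$$
That simple module lies over the Steinberg block of $C_G(P)$, so it is some $\mathrm{St}\otimes\lambda'$. It is therefore self-dual and defined over $\mathbb F_3$. By (S1), $M$ is self-dual and defined over $\mathbb Z_3$. ∎

The last paragraph also shows that $N$ is defined over $\mathbb Z_3$.

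Write $\Gamma=M\otimes_{A'}-$ and $\Gamma'=M^*\otimes_A-$. These functors are exact, are adjoint on both sides, and commute with duality. We must show that $\Gamma$ preserves simple modules.

## 4. Two modules from the Leech lattice

**Proposition 4.** *There are indecomposable trivial source $A$-modules $T_1,T_2$ with vertex $R$ and characters $\chi_{29}+\chi_{38}$ and $\chi_{38}+\chi_{62}$.*

These characters were found by machine in [KMN], from different subgroups.

*Proof.* Let $(K,L)$ be $(2^{11}{:}M_{23},\mathcal O)$ or $(\mathrm{Co}_3,\mathcal O\otimes\Lambda)$. Let $T$ be the $A$-part of $\mathrm{Ind}_K^GL$, with character $\pi$.

**Step 1: the shape of $\pi$.** Since $K$ misses 3A, every indecomposable summand of $T$ has vertex $1$ or $R$. So its character vanishes on 3A. Its source is trivial, since $\mathrm{Ind}_K^GL$ restricts to a permutation lattice for $R$ by Mackey's formula.

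We have $\pi(1)\le24\cdot8386560=201277440$. Hence (A1) gives
$$\pi=a\chi_{29}+b\chi_{38}+c\chi_{51}+d\chi_{55}+f\chi_{62},\qquad b=a+f+10c+11d.$$
As $10\chi_{38}(1)+\chi_{51}(1)=207491625$ is too large, $c=d=0$. Thus
$$\pi=a(\chi_{29}+\chi_{38})+f(\chi_{38}+\chi_{62}),\qquad\pi(u)=2187(a+f).$$

It suffices to show that the two choices of $(K,L)$ give different characters $\pi$, both with $\pi(u)=2187$. Each $T$ is then indecomposable, since neither constituent vanishes on 3A. It has vertex $R$, since $\pi(u)\ne0$.

**Step 2: the centraliser $C=C_G(u)$.** Take $u\in M_{23}$. Number its fixed coordinates $0,\dots,5$, with $M_{23}$ fixing $0$. The Brauer quotient of $\Lambda/3\Lambda=\mathbb F_3^{24}$ at $R$ is $W=\mathbb F_3^6$, with the form $\sum y_i^2$ of minus type. The preimage $\tilde C$ of $C$ in $2.G$ acts on $W$ by isometries.

Any five fixed coordinates lie in a unique octad. This octad is $u$-invariant, so it omits the sixth. It follows that $\tilde C$ induces all sign changes, and its image contains $2^6{:}A_6$.

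The image is thus irreducible and non-solvable. So $P$ acts trivially, and the image contains $\Omega(W)=2.U_4(3)$. Comparing orders gives $\tilde C/P=\Theta$, where $\Theta$ is the kernel of the spinor norm on $O(W)$. Here the reflection in a vector $y$ has spinor norm $y\cdot y$. The group $C$ acts on $P/R$ through the determinant.

Let $\mathrm{St}^+$ be the first homology of the incidence graph of singular points and totally singular lines of $W$. In terms of permutation characters,
$$\mathrm{St}^+=\text{flags}-\text{points}-\text{lines}+1.\tag{1}$$
Put $\mathrm{St}^-=\mathrm{St}^+\otimes\det$. These are the simple modules of the only block of $C$ that induces to $A$. They are projective for $C/P$.

Put $\bar K=C_K(u)/R$, $\varphi=L(R)$ and $m_\pm=\dim\mathrm{Hom}_{\bar K}(\mathrm{St}^\pm,\varphi)$. Since $K$ meets 3B in one class, the Brauer quotient of $\mathrm{Ind}_K^GL$ at $R$ is $\mathrm{Ind}_{C_K(u)}^C\varphi$. Since $K\cap P=R$, inducing $\varphi$ to $PC_K(u)$ gives the Brauer character $(2+\det)\varphi$. Frobenius reciprocity and Brauer's second main theorem now give, for 3-regular $y\in C$,
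$$\pi(uy)=(2m_++m_-)\,\mathrm{St}^+(y)+(m_++2m_-)\,\mathrm{St}^-(y).$$
So it suffices to show that $(m_+,m_-)$ is $(1,0)$ in the first case and $(0,1)$ in the second.

**Step 3: $K=2^{11}{:}M_{23}$.** Here $m_+$ and $m_-$ are the multiplicities of $1$ and $\det$ in (1), restricted to $2^6{:}A_5$. Singular points have weight 3 or 6. The 280 lines are of two kinds:

- 120 are supported on a 4-set, with one point on each triple in it;
- 160 are spanned by vectors on complementary triples, and have two points of each weight.

Under sign changes, an orbit of points, lines or flags is determined by these supports. Under $A_5$, only the position of coordinate $0$ matters. This gives 3 orbits of points, $2+1$ of lines and $3+3$ of flags. Hence $m_+=6-3-3+1=1$.

An orbit contributes to $m_-$ exactly when its stabilisers lie in $\ker\det$. Every line, every point of weight 3, and every flag through such a point is fixed by a sign change on one or three coordinates. The points of weight 6 form one orbit, with stabiliser $\pm A_5\le\ker\det$. The flags through them also form one orbit. Hence $m_-=1-1=0$.

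**Step 4: $K=\mathrm{Co}_3$.** Now $\bar K\le\Theta$ has order $81\cdot120$. It contains $A_5$ and fixes the singular vector $w=(-1,1^5)$. The stabiliser of $w$ in $O(W)$ is $U\rtimes O(W_0)$, where
$$W_0=\{y: y_0=0,\ \textstyle\sum y_i=0\}\cong w^\perp/\langle w\rangle,\qquad U\cong W_0.$$
Orders give $\bar K\cap U\neq1$. Since $A_5$ is absolutely irreducible on $W_0$, we get $U\le\bar K$.

So $\bar K\cap O(W_0)$ has order 120, and lies in the normaliser $\pm S_5$ of $A_5$. Transpositions and $-1_{W_0}$ both have spinor norm $-1$. Therefore
$$\bar K=U\rtimes\{\mathrm{sgn}(\sigma)\sigma:\sigma\in S_5\}.$$
The Brauer character of $\varphi=k\otimes W$ is thus that of $2[5]+[2,1^3]$, and $\det$ restricts to $\mathrm{sgn}$.

The ten singular points of $W_0$ correspond to the triples in $\{1,\dots,5\}$. They afford $\rho=[5]+[4,1]+[3,2]$. Sorting by distance from $\langle w\rangle$ in the incidence graph, we see that the $U$-orbits on flags, points and lines afford $4\rho$, $\rho+2$ and $2\rho$.

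By (1), the $U$-coinvariants of $\mathrm{St}^+$ form a projective $kS_5$-module with character $\rho-1=[4,1]+[3,2]$. For $\mathrm{St}^-$ the character is $[2,1^3]+[2,2,1]$. Taking scalar products with $2[5]+[2,1^3]$ gives $(m_+,m_-)=(0,1)$. ∎

## 5. The first three simple modules

Let $D_1$ be the 4-dimensional composition factor of the permutation module $k^6$. The simple $A'$-modules are $D_i=\bigwedge^iD_1$ for $0\le i\le4$ [J, §24]. All are self-dual. Put $D_i=0$ for other $i$.

The module $E_i=\bigwedge^ik^6$ is induced from a linear character of $S_i\times S_{6-i}$. It is self-dual, with composition factors $D_{i-2},D_{i-1},D_{i-1},D_i$.

For $i=1,2,4,5$ it is $R$-projective of dimension 6 or 15. Its character is a sum of two distinct hook characters of degree prime to 3. So it is indecomposable with vertex $R$, and $\dim\mathrm{End}(E_i)=2$. By self-duality its top and socle are $D_{i-1}$, and its heart $\operatorname{rad}E_i/\operatorname{soc}E_i$ is $D_{i-2}\oplus D_i$.

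These four are all the indecomposable trivial source modules with vertex $R$, because $N_{S_6}(R)/R\cong C_2\times S_3$ has four simple modules.

**Lemma 5.** *If $\dim\mathrm{End}(\Gamma X)=\dim\mathrm{End}(X)$, then $\Gamma D$ is simple for every composition factor $D$ of $X$.*

*Proof.* Write $M^*\otimes_AM=A'\oplus\Pi$, with $\Pi$ a projective bimodule. By adjunction,
$$\dim\mathrm{Hom}(\Gamma X,\Gamma Y)-\dim\mathrm{Hom}(X,Y)=\dim\mathrm{Hom}(X,\Pi\otimes_{A'}Y).$$
The right side is non-negative. It is additive on exact sequences in each variable, because $\Pi\otimes_{A'}-$ is exact and has injective values. Hence $\mathrm{End}(\Gamma D)=k$.

Let $S$ be a simple quotient of $\Gamma D$. Both modules are self-dual, so $S$ is also a submodule. The non-zero composite $\Gamma D\to S\to\Gamma D$ is invertible, so $\Gamma D\cong S$. ∎

**Proposition 6.** *For $i=0,1,2$ we have $\Gamma E_i\cong T_i$, and $\Gamma D_i$ is simple.*

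*Proof.* By (S1) and Lemma 5, the first assertion implies the second. For $i=0$ it is Proposition 3. Let $i\in\{1,2\}$ and use induction.

The module $\Gamma'T_i$ is a summand of $\mathrm{Ind}_P^{S_6}\mathrm{Res}_PT_i$, so its non-projective part is some $E_j$ with vertex $R$. By (S1), $\mathrm{Hom}(T_{i-1},T_i)\ne0$. So $\Gamma D_m$ embeds in $T_i$ for some $m<i$. This embedding is stably non-zero, so $D_m$ embeds in $E_j$, and $j=m+1\le i$. Since $T_2\not\cong T_1$, we get $j=i$. Thus $\Gamma E_i=T_i\oplus(\text{projective})$.

The module $S=\Gamma D_{i-1}$ is simple, so $\Gamma'S=D_{i-1}$ by (S2). Hence $\mathrm{Hom}(S,\Gamma E_i)\cong\mathrm{Hom}(D_{i-1},E_i)$ has dimension 1, as does its stable quotient. So an indecomposable projective summand of $\Gamma E_i$ cannot have socle $S$, and therefore cannot have top $S$.

Such a summand meets $\Gamma(\operatorname{soc}E_i)$ trivially and lies in $\Gamma(\operatorname{rad}E_i)$. It therefore embeds in $\Gamma D_{i-2}\oplus\Gamma D_i$. But this module has no projective summand, by (S2). So $\Gamma E_i=T_i$. ∎

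## 6. The last two simple modules

**Lemma 7.** *Let $b$ be a finite-dimensional symmetric $k$-algebra, with an anti-involution for which all simple modules are self-dual. Extend it to $\Sigma=b[x]/(x^2)$ by fixing $x$. Let $Y$ be an indecomposable self-dual $\Sigma$-module that is not projective over $b$. If every non-invertible endomorphism of $Y$ factors through a projective $\Sigma$-module, then $Y$ is simple.*

*Proof.* Let $\mathcal E=\mathrm{End}_b(Y)$. Let $I\ne\mathcal E$ be the ideal of maps that factor through a projective $b$-module. Then $I$ contains every non-invertible $\Sigma$-endomorphism, in particular $x$.

On a free $\Sigma$-module, the $b$-linear map $\partial(a+a'x)=a'$ satisfies $x\partial+\partial x=1$. Therefore:

$(*)$ Every non-invertible element of $\mathrm{End}_\Sigma(Y)$ equals $xh+hx$ for some $h\in I$.

**(a) Over $b$, $Y$ has exactly one non-projective indecomposable summand.** For $f\in\mathcal E$, the map $xf+fx$ lies in $I$ and commutes with $x$. By $(*)$, $f$ is congruent modulo $I$ to some $f'$ that anticommutes with $x$.

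Let $\tau$ be such an element for $f=1$. Then $\tau^2$ is a $\Sigma$-endomorphism outside $I$, so $\tau$ is invertible. For any $f$ we have $f\equiv\tau f'\in\mathrm{End}_\Sigma(Y)\subseteq k+I$. Thus $\mathcal E/I=k$, which proves (a).

**(b) For almost all $\lambda\in k$, the maps $x$ and $\lambda x$ are conjugate under $\mathcal E^\times$.** We use Voigt's open orbit argument on the variety $\mathcal V=\{y\in I:y^2=0\}$.

A tangent vector at $x$ is an element $\theta\in I$ that anticommutes with $x$. By $(*)$, $\tau\theta=xh+hx$ for some $h$. Hence $\theta=[\tau^{-1}h,x]$ is tangent to the orbit of $x$. So the orbit contains a neighbourhood of $x$ in $\mathcal V$. Since $kx\subseteq\mathcal V$, (b) follows.

Now suppose that $Y$ is not simple.

**(c) We have $\operatorname{soc}Y\subseteq xY$ and $\ker x\subseteq\operatorname{rad}Y$.** Suppose that a simple submodule $S$ is not contained in $xY$. Dualising its inclusion gives a map $Y\to S$ that is non-zero on $\ker x$. The composite $Y\to S\to Y$ is not invertible, and maps $\ker x$ onto $S$. By $(*)$ it maps $\ker x$ into $xY$, a contradiction. The second inclusion is dual to the first.

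By (b), choose $g\in\mathcal E^\times$ with $gxg^{-1}=\lambda x$, where $\lambda\neq0$ has order greater than $\dim Y$. The generalised eigenspaces $Y_\mu$ of $g$ are $b$-summands of $Y$, and $xY_\mu\subseteq Y_{\lambda\mu}$. There are $\mu,\nu$ with
$$Y_\mu\ne0,\quad Y_{\mu/\lambda}=0,\qquad Y_\nu\ne0,\quad Y_{\lambda\nu}=0.$$

Since $Y_\mu\cap xY=0$, part (c) shows that $x$ is injective on $Y_\mu$. On the other hand $xY_\nu=0$, so $\mu\ne\nu$. Part (c) also gives $Y_\nu=xY_{\nu/\lambda}+\operatorname{rad}(b)Y_\nu$, so $Y_\nu\subseteq xY$ by Nakayama's lemma.

As $Y$ has no projective $\Sigma$-summand, $x\operatorname{soc}(b)Y=0$. Hence $\operatorname{soc}(b)$ kills both $Y_\mu$ and $Y_\nu$. Neither is then projective over $b$, which contradicts (a). ∎

The next lemma is a small case of the known structure of $i$-induction for symmetric groups (cf. [CR]). We check it directly.

**Lemma 8.** *There are a subgroup $S_5\le S_6$ and a block $b$ of $kS_5$ of defect 1 such that $e=1_{A'}1_b$ has the following properties.*

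- *It kills $D_0,D_1,D_2$, and $eD_3,eD_4$ are the two simple $b$-modules.*
- *Over $k$ we have $eA'e\cong b[x]/(x^2)$, where the anti-involution $g\mapsto g^{-1}$ preserves $b$ and fixes $x$.*

*Proof.* An outer automorphism of $S_6$ interchanges $D_1$ and $D_3$ and fixes the other $D_i$. So we may prove the statement with $D_1$ and $D_3$ interchanged.

Take the point stabiliser $S_5$, and its block $b$ with characters $\psi_1=[4,1]$, $\psi_2=[3,2]$, $\psi_3=[1^5]$. The first property holds because $D_i$ restricts to the reduction of $[5-i,1^i]$.

The Jucys–Murphy element $J=\sum_{i<6}(i\;6)$ commutes with $S_5$ and acts by the content of the added box. Each $\psi_i$ lies under two characters $\chi_i^\pm$ of $A'$:

| $\psi_i$ | $\chi_i^+$, degree, content | $\chi_i^-$, degree, content |
|---|---|---|
| $[4,1]$ | $[5,1]$, 5, 4 | $[4,1,1]$, 10, −2 |
| $[3,2]$ | $[3,3]$, 5, 1 | $[3,2,1]$, 16, −2 |
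| $[1^5]$ | $[2,1^4]$, 5, 1 | $[1^6]$, 1, −5 |

In particular $\dim eA'e=2\dim b$. Let $z_i\in\mathcal OS_5$ be three times the central idempotent of $\psi_i$, and put
$$x=e\left(J+\tfrac12(1-z_1+z_3)\right).$$
Its eigenvalues in the three rows are $\pm3$, $\pm\frac32$, $\pm3$. So $x^2=\frac94e(1+z_1+z_3)$ vanishes over $k$. We obtain a homomorphism $b[x]/(x^2)\to eA'e$.

The characters $\psi_1,\psi_3$ reduce to the two simple $b$-modules. So the two minimal ideals of $b[x]/(x^2)$ are generated by $z_1x$ and $z_3x$. In $\mathcal OS_6$, the coefficient of the identity in $z_ix$ for $i=1,3$ is
$$9\psi_i(1)\bigl(\chi_i^+(1)-\chi_i^-(1)\bigr)/720.$$
This equals $-\frac14$ and $\frac1{20}$ respectively, and both are units. So the homomorphism is injective, and it is bijective by dimension. ∎

**Proposition 9.** *$\Gamma D_3$ and $\Gamma D_4$ are simple.*

*Proof.* Fix $j\in\{3,4\}$. Put $\Sigma=eA'e$ and $Z=A'e\otimes_beD_j$. Frobenius reciprocity gives, for every $A'$-module $X$,
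$$\underline{\mathrm{Hom}}_{A'}(Z,X)\cong\underline{\mathrm{Hom}}_b(eD_j,eX).$$
Taking $X=D_j$ shows that $Z$ is not projective. So $\underline{\mathrm{Hom}}_A(\Gamma Z,S)\ne0$ for some simple $A$-module $S$. Put $X=\Gamma'S$ and $Y=eX$. Then
$$\underline{\mathrm{Hom}}_b(eD_j,Y)\ne0.\tag{2}$$
In particular $Y$ is not projective over $b$.

For $i\le2$, the module $\Gamma D_i$ is simple and $e\Gamma'\Gamma D_i=eD_i=0$. So $S\not\cong\Gamma D_i$, and $\mathrm{Hom}(D_i,X)=\mathrm{Hom}(\Gamma D_i,S)=0$. As $X$ is self-dual, its socle and top involve only $D_3$ and $D_4$.

Consequently $X$ is the quotient of $A'e\otimes_\Sigma Y$ by its largest submodule killed by $e$. Restriction is therefore an isomorphism $\mathrm{End}_{A'}(X)\to\mathrm{End}_\Sigma(Y)$.

By (S2), $X$ is indecomposable, and $\underline{\mathrm{End}}(X)\cong\underline{\mathrm{End}}(S)=k$. So every non-invertible endomorphism of $X$ factors through its projective cover. That cover is a summand of a sum of copies of $A'e$, so $e$ takes it to a projective $\Sigma$-module.

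Thus $Y$ satisfies the hypotheses of Lemma 7, and is simple. Then $X=A'Y$ equals its socle and is simple, and (2) forces $X=D_j$. Finally, $\Gamma D_j=S\oplus(\text{projective})$ is indecomposable by (S2), so it equals $S$. ∎

## 7. Proof of the Theorem

By Propositions 6 and 9 and (S2), $M$ induces a Morita equivalence over $k$. The projective complements of $A$ in $M\otimes_{A'}M^*$ and of $A'$ in $M^*\otimes_AM$ therefore reduce to zero, so they are zero. Thus $M$ induces a Puig equivalence over $\mathcal O$.

The bimodules $M$ and $N$ are defined over $\mathbb Z_3$. So are the block idempotents, since they are Galois invariant. Inducing a Morita equivalence descends along the faithfully flat extension $\mathbb Z_3\to\mathcal O$. Hence, over $\mathbb Z_3$, the block $A$ is Puig equivalent to $A'$, and $B$ is Puig equivalent to $\mathbb Z_3H'$.

By (S5), $A'$ and $\mathbb Z_3H'$ are splendidly derived equivalent. Composing the three equivalences gives a splendid derived equivalence between $A$ and $B$. Every ring in the Theorem contains $\mathbb Z_3$, so extension of scalars finishes the proof. ∎

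**Corollary** (first proved in [KMN]). *Let $\varphi_i$ be the Brauer character of $\Gamma D_i$. On 3-regular elements,*
$$\begin{aligned}
\chi_{29}&=\varphi_0, &\chi_{38}&=\varphi_0+\varphi_1, &\chi_{62}&=\varphi_1+\varphi_2,\\
\chi_{51}&=\varphi_4, &\chi_{55}&=\varphi_1+\varphi_4, &\chi_{80}&=\varphi_0+\varphi_3,\\
\chi_{85}&=\varphi_3+\varphi_4,\quad &\chi_{89}&=\varphi_2+\varphi_3,\quad &\chi_{91}&=\varphi_0+\dots+\varphi_4.
\end{aligned}$$

*Proof.* The right sides are the rows of the decomposition matrix of $A'$, so we need only match them with characters. Proposition 6 gives the first line. The sum of all five has the largest degree, so it is $\chi_{91}$. Then $\varphi_3+\varphi_4$ has the degree of $\chi_{85}$. Among the four remaining characters, only $\chi_{55}$ and $\chi_{51}$ differ in degree by $\varphi_1(1)=13530969$. The inequality $\varphi_0(1)<\varphi_2(1)$ separates the last two. ∎

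## References

- [At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
- [BL] T. Breuer, K. Lux, The multiplicity-free permutation characters of the sporadic simple groups and their automorphism groups, *Comm. Algebra* 24 (1996).
- [Br] M. Broué, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, *Proc. Amer. Math. Soc.* 93 (1985).
- [CR] J. Chuang, R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, *Ann. of Math.* 167 (2008).
- [CS] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, Springer, 1988.
- [J] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Math. 682, Springer, 1978.
- [KK] S. Koshitani, N. Kunugi, Blocks of central $p$-group extensions, *Proc. Amer. Math. Soc.* 133 (2005).
- [KL] S. Koshitani, M. Linckelmann, The indecomposability of a certain bimodule given by the Brauer construction, *J. Algebra* 285 (2005).
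- [KMN] S. Koshitani, J. Müller, F. Noeske, Broué's abelian defect group conjecture and 3-decomposition numbers of the sporadic simple Conway group Co₁, arXiv:1309.7153.
- [L1] M. Linckelmann, Stable equivalences of Morita type for self-injective algebras and $p$-groups, *Math. Z.* 223 (1996).
- [L2] M. Linckelmann, On splendid derived and stable equivalences between blocks of finite groups, *J. Algebra* 242 (2001).
- [T] J. Thévenaz, *G-Algebras and Modular Representation Theory*, Oxford, 1995.
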